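\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Circle patterns by minimizing the sum of the radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%---------------------------------------------------------------------

\section{Introduction}

A circle pattern assigns a circle to each face of a cellular decomposition of
a surface, in such a way that every circle passes through the vertices of its
face. The surface is Euclidean or hyperbolic. It may have a boundary, and it
may have cone points at the vertices and at the centers of the circles.
Bobenko and Springborn \cite{BS04} determined which intersection angles and
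cone angles occur, and showed that these angles determine the pattern. This
is theorem~\ref{thm:main} below.

We give an elementary proof of this theorem in its full generality, with one
argument for both geometries. To find the pattern, fix an upper bound $R$ for
the radii, and permit a radius to be less than $R$ only if the cone angle at
the center of its circle does not exceed the prescribed value. Under this
rule, make the sum of the radii as small as possible. Either the limit of a
minimizing sequence or one of its terms is the desired pattern.

The tools are the angle sum of a triangle, the Bolzano--Weierstrass theorem
and, in one place, a formula for right-angled hyperbolic triangles. The proof
needs no derivatives, no network flows or linear programming, and no
invariance of domain or other form of Brouwer's theorem. We also give a short
deduction of the higher genus version of Rivin's theorem,
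theorem~\ref{thm:genus}.

%---------------------------------------------------------------------

\section{A brief survey of earlier proofs}\label{sec:survey}

Theorem~\ref{thm:main} belongs to a line of results that starts with Koebe's
theorem on circle packings \cite{Koe36} and includes Rivin's characterization
of ideal hyperbolic polyhedra \cite{Riv96}. Both are deduced from it in
\cite{BS04}.

The original proof follows the variational approach of Colin~de~Verdi\`ere
\cite{CdV91}. Circle patterns are the critical points of two convex
functionals built from the dilogarithm. The functionals are estimated from
below by means of a `coherent angle system', whose existence comes from the
feasible flow theorem. Ge, Hua, and Zhou \cite{GHZ21} find the patterns as
limits of a combinatorial Ricci flow.

Guo \cite{Guo07} gives two further proofs, written for closed surfaces. One
treats the hyperbolic case with a functional of the angles and linear
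programming duality. The other uses the continuity method of Thurston
\cite{Thu} and of Marden and Rodin \cite{MR90}. It is the simplest complete
proof we know of. Our proposition~\ref{prop:defect} and its corollary, which
give necessity and uniqueness, are a condensed form of arguments in that
proof. The main simplification made here concerns existence.

Beardon and Stephenson \cite{BeS90, BeS91} brought Perron's method to circle
packings, and Bowers \cite{Bow93} developed it further. Li, Hu, Qi, and Sun
\cite{LHQS26} use it to prove Nie's spherical analogue \cite{Nie23} of
theorem~\ref{thm:main}, and they remark in their introduction that it can also
be used for hyperbolic and Euclidean patterns. For planar patterns with
orthogonal circles, Felsner and Rote \cite{FR19} give an elementary existence
proof by an infinite iteration in which the radii move in one direction only.
Our existence proof is a variant of Perron's method. Its class of competitors
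is a static counterpart of such a one-sided iteration, with $R$ playing the
part of an obstacle in potential theory. The methods are compared in
section~\ref{sec:other}.

%---------------------------------------------------------------------

\section{Main results}\label{sec:main}

We first recall the setting of \cite{BS04}. A \emph{cellular surface}
$\Sigma$ is given by a finite graph with at least one edge, embedded in a
compact connected oriented surface. The graph may touch the boundary only at
vertices, and removing the graph and the boundary must leave open discs, the
\emph{faces}. Let $F$ be the set of faces and $E$ the set of edges of the
graph. Loops and multiple edges are allowed. Each edge has a face on either
side, and these two faces may be the same. For $X\subseteq F$, let $E(X)$ be
the set of edges with a face of $X$ on at least one side. Because the surface
is connected, every face has an edge, and for $\emptyset\neq X\neq F$ some
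edge lies between a face in $X$ and a face outside $X$.

Suppose each edge $e$ carries an \emph{interior intersection angle}
$\theta^*_e\in(0,\pi)$. The \emph{exterior} angle is
$\theta_e=\pi-\theta^*_e$. Choose Euclidean or hyperbolic geometry, the latter
with curvature $-1$. For $x,y>0$, let $T_e(x,y)$ be the triangle $opq$ with
\begin{equation*}
|op|=x,\qquad |oq|=y,\qquad \text{angle $\theta_e$ at $o$},
\end{equation*}
and let $\varphi_e(x,y)$ be its angle at $p$. Its angle at $q$ is then
$\varphi_e(y,x)$.

Given radii $r\in(0,\infty)^F$, take for each edge $e$, with faces $f$ and $h$
on its sides, the kite formed by $T_e(r_f,r_h)$ and its mirror image in the
line $pq$. The points $p$ and $q$ are the centers of the circles of $f$ and
$h$, and the other two corners are the ends of $e$. Gluing the kites as
$\Sigma$ dictates produces a \emph{circle pattern} with combinatorics $\Sigma$
and intersection angles $\theta^*$. It is determined up to isometry by $r$,
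and proportional Euclidean radii give similar patterns. The cone angle at the
center of the circle of $f$ (the boundary angle, if $f$ is a boundary face) is
\begin{equation}\label{eqn:a}
a_f(r)=\sum_e 2\varphi_e(r_f,r_h).
\end{equation}
Here $e$ runs through the edges of $f$, and $h$ is the face across $e$. An
edge with $f$ on both sides is counted twice.

\begin{theorem}[{\cite[theorem 3]{BS04}}]\label{thm:main}
Given a cellular surface $\Sigma$, angles $\theta^*\in(0,\pi)^E$, and
$\Phi\in(0,\infty)^F$, consider for $X\subseteq F$ the inequality
\begin{equation}\label{eqn:ineq}
\sum_{f\in X}\Phi_f<\sum_{e\in E(X)}2\theta^*_e .
\end{equation}

There is a Euclidean circle pattern with combinatorics $\Sigma$, intersection
angles $\theta^*$, and cone (or boundary) angles $\Phi$ at the centers, if and
only if (\ref{eqn:ineq}) holds for all nonempty $X\neq F$ and
\begin{equation}\label{eqn:eq}
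\sum_{f\in F}\Phi_f=\sum_{e\in E}2\theta^*_e .
\end{equation}
Any two such patterns are similar.

There is a hyperbolic circle pattern with these data, if and only if
(\ref{eqn:ineq}) holds for all nonempty $X\subseteq F$. Any two such patterns
are isometric.
\end{theorem}

The proof occupies section~\ref{sec:proof}. For closed surfaces without cone
points, the conditions can be expressed in terms of the dual decomposition
$\Sigma^*$, whose edges we identify with those of $\Sigma$.

\begin{theorem}[{\cite[theorem 4]{BS04}}]\label{thm:genus}
Let $\Sigma$ be closed and of genus $g\geq1$, and let $\theta\in(0,\pi)^E$
have sum $2\pi$ at every vertex. The following are equivalent.
\begin{itemize}
\item[(i)] Some surface without cone points, flat if $g=1$ and hyperbolic if
$g>1$, carries a circle pattern with combinatorics $\Sigma$ and exterior
angles $\theta$.
\item[(ii)] Whenever a disc occurs among the pieces obtained by cutting
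$\Sigma^*$ along a set of edges, the sum of $\theta$ along its boundary is at
least $2\pi$, and it equals $2\pi$ exactly when the disc has a single face.
\end{itemize}
Surface and pattern are then unique, up to similarity for $g=1$ and up to
isometry for $g>1$.
\end{theorem}

We deduce this from theorem~\ref{thm:main} in section~\ref{sec:genus}.

%---------------------------------------------------------------------

\section{The proof of theorem \ref{thm:main}}\label{sec:proof}

Call $r$ a \emph{solution} if $a_f(r)=\Phi_f$ for all $f$. Call
$X\subseteq F$ a \emph{test set} if the theorem requires (\ref{eqn:ineq}) for
it, that is, if $X$ is nonempty and, in the Euclidean case, different from
$F$. In section~\ref{sec:defect} we add up the cone angles over a test set,
which gives necessity and uniqueness. In section~\ref{sec:exist} we find a
solution.

\subsection{The defect. Necessity and the uniqueness of circle patterns}
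\label{sec:defect}

Let $A_e(x,y)$ be the area of $T_e(x,y)$ in the hyperbolic case, and $0$ in
the Euclidean case. The formula for the angle sum of a triangle reads
\begin{equation}\label{eqn:sum}
\varphi_e(x,y)+\varphi_e(y,x)+A_e(x,y)=\theta^*_e .
\end{equation}
Let $p$ and $q$ slide along two fixed rays from $o$. When $q$ moves outward,
the new triangle contains the old one and shares the side $op$ with it, and
likewise for $p$. The area depends continuously on $p$ and $q$, and so does
the angle at $p$ as long as $p\neq o$. This gives two facts.
\begin{itemize}
\item[(T1)] $\varphi_e(x,y)$ is strictly increasing in $y$. In the hyperbolic
case, $A_e(x,y)$ is strictly increasing in $x$ and in $y$.
\item[(T2)] $\varphi_e$ extends continuously to $x>0$, $y\geq0$, with
$\varphi_e(x,0)=0$, and $A_e$ extends continuously to $x,y\geq0$, with
$A_e(0,y)=0$.
\end{itemize}

\begin{definition}
The \emph{defect} of a set $X\subseteq F$ is
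\begin{equation*}
D_X(r)=\sum_{e\in E(X)}2\theta^*_e-\sum_{f\in X}a_f(r).
\end{equation*}
\end{definition}

Collect the terms edge by edge. By (\ref{eqn:a}) and (\ref{eqn:sum}), an edge
$e$ between a face $f\in X$ and a face $h$ contributes $2d_e$ to the defect,
where
\begin{equation}\label{eqn:d}
d_e=
\begin{cases}
A_e(r_f,r_h) & \text{if } h\in X,\\[2pt]
\theta^*_e-\varphi_e(r_f,r_h)\;=\;A_e(r_f,r_h)+\varphi_e(r_h,r_f)
 & \text{if } h\notin X.
\end{cases}
\end{equation}
In particular, $D_F$ vanishes identically in the Euclidean case.

\begin{proposition}\label{prop:defect}
Let $X$ be a test set.
\begin{itemize}
\item[(a)] $D_X(r)>0$ for all radii $r$.
\item[(b)] If $r>r'$ on $X$ and $r\leq r'$ on $F\setminus X$, then
$D_X(r)>D_X(r')$.
\item[(c)] If radii $r^{(n)}$ converge to a point of $[0,\infty)^F$ which
vanishes exactly on $X$, then $D_X(r^{(n)})\to0$.
\end{itemize}
\end{proposition}

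\begin{proof}
In the Euclidean case, discard the edges with $h\in X$, for which $d_e=0$.
Since $X$ is a test set, at least one edge of $E(X)$ remains in either
geometry. So it suffices to check the three claims for each remaining $d_e$,
and we read them off from (\ref{eqn:d}).

Claim (a) holds because angles and hyperbolic areas are positive. For
$h\in X$, claim (b) is the monotonicity of the area. For $h\notin X$, apply
(T1) to both expressions for $d_e$: the first shows that $d_e$ decreases in
$r_h$, and the second that it strictly increases in $r_f$. Claim (c) follows
from (T2), because $r^{(n)}_f\to0$, while $r^{(n)}_h$ has a finite limit which
is positive if $h\notin X$.
\end{proof}

\begin{corollary}
The conditions of theorem~\ref{thm:main} are necessary. A solution is unique
in the hyperbolic case, and unique up to a common factor in the Euclidean
case.
\end{corollary}

\begin{proof}
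For every solution $r$, the defect $D_X(r)$ is the right side of
(\ref{eqn:ineq}) minus the left side. Hence (a) gives (\ref{eqn:ineq}) for all
test sets, and in the Euclidean case $D_F=0$ gives (\ref{eqn:eq}).

Let $r$ and $r'$ be solutions. In the Euclidean case, rescale $r'$ to agree
with $r$ on one face. If $X=\{f: r_f>r'_f\}$ were nonempty, it would be a test
set with $D_X(r)=D_X(r')$, contrary to (b). So $r\leq r'$, and by symmetry
$r=r'$.
\end{proof}

\subsection{Admissible radii and the existence of circle patterns}
\label{sec:exist}

By (\ref{eqn:a}) and (T1), the cone angles have the following property.
\begin{itemize}
\item[(M)] $a_f(r)$ does not increase when radii other than $r_f$ are lowered.
\end{itemize}
In the Euclidean case, put $R=1$. In the hyperbolic case, choose $R$ so large
that
\begin{equation}\label{eqn:R}
a_f(R,\ldots,R)\leq\Phi_f\quad\text{for all } f.
\end{equation}
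This is possible: the isosceles triangle $T_e(R,R)$ consists of two
right-angled triangles with hypotenuse $R$, so
$\tan\varphi_e(R,R)=\cot(\theta_e/2)/\cosh R$, which tends to $0$ as
$R\to\infty$.

\begin{definition}
Radii $r\in(0,R\,]^F$ are \emph{admissible} if every face $f$ satisfies
\begin{equation*}
r_f=R\qquad\text{or}\qquad a_f(r)\leq\Phi_f .
\end{equation*}
\end{definition}

\begin{proposition}\label{prop:exist}
Under the conditions of theorem~\ref{thm:main}, there is a solution.
\end{proposition}

\begin{proof}
In the Euclidean case, $D_F=0$ and (\ref{eqn:eq}) give
\begin{equation}\label{eqn:total}
\sum_{f\in F}a_f(r)=\sum_{f\in F}\Phi_f\quad\text{for all } r.
\end{equation}
In both cases $(R,\ldots,R)$ is admissible. Take admissible radii $r^{(n)}$
for which $\sum_f r^{(n)}_f$ tends to its infimum over all admissible radii.
Passing to a subsequence, assume $r^{(n)}\to r\in[0,R\,]^F$. Let
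$X=\{f:r_f=0\}$.

Suppose first that $X\neq\emptyset$. For large $n$ and all $f\in X$, we have
$r^{(n)}_f<R$ and therefore $a_f(r^{(n)})\leq\Phi_f$. Hence
\begin{equation*}
D_X(r^{(n)})\geq\sum_{e\in E(X)}2\theta^*_e-\sum_{f\in X}\Phi_f .
\end{equation*}
If $X$ were a test set, the right side would be a positive constant, contrary
to proposition~\ref{prop:defect}(c). So the geometry is Euclidean and $X=F$.
By (\ref{eqn:total}), the inequalities $a_f(r^{(n)})\leq\Phi_f$ are then all
equalities, and $r^{(n)}$ is a solution.

Suppose now that $X=\emptyset$. By continuity $r$ is admissible, and it has
minimal sum. If $a_f(r)<\Phi_f$ for some $f$, lower $r_f$ so slightly that
this inequality persists. By (M), the new radii are admissible, and their sum
is smaller, which is impossible. Hence $a_f(r)\geq\Phi_f$ for all $f$. In the
Euclidean case, equality follows from (\ref{eqn:total}). In the hyperbolic
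case, it follows from admissibility if $r_f<R$, and from (M) and (\ref{eqn:R})
if $r_f=R$. So $r$ is a solution.
\end{proof}

Together with the corollary, this proves theorem~\ref{thm:main}.

\begin{remark}
In hindsight, the two alternatives in the proof are the two geometries. Small
multiples of a Euclidean solution are admissible, so a Euclidean minimizing
sequence always tends to $0$. Its terms are exact solutions as soon as all
radii are less than $R$.
\end{remark}

%---------------------------------------------------------------------

\section{Surfaces without cone points. Proof of theorem \ref{thm:genus}}
\label{sec:genus}

We apply theorem~\ref{thm:main} with all $\Phi_f=2\pi$ and translate its
conditions by Euler's formula. For $X\subseteq F$, put
\begin{equation*}
\delta(X)=\sum_{e\in E(X)}2\theta^*_e-2\pi|X| .
\end{equation*}

To cut $\Sigma^*$ along $C\subseteq E$ means to take its faces as disjoint
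polygons and to glue them only along the edges not in $C$. For a connected
piece $P$ of the result, let $X_P\subseteq F$ be the set of interior vertices,
$E_P$ the set of interior edges, and $n_P$ the number of faces. Let
$\theta(\partial P)$ be the sum of $\theta$ over the unglued sides, among
which an edge of $C$ may occur twice. The boundary of $P$ has as many vertices
as edges, and $\theta$ has sum $2\pi$ around each face of $P$. Therefore
\begin{equation}\label{eqn:count}
\chi(P)=|X_P|-|E_P|+n_P,\qquad
2\pi n_P=\theta(\partial P)+\sum_{e\in E_P}2\theta_e .
\end{equation}
Eliminating $n_P$ gives
\begin{equation}\label{eqn:piece}
\sum_{e\in E_P}2\theta^*_e-2\pi|X_P|=\theta(\partial P)-2\pi\chi(P).
\end{equation}
For $C=\emptyset$ this says $\delta(F)=4\pi(g-1)$. So (\ref{eqn:eq}) holds if
$g=1$, and (\ref{eqn:ineq}) holds for $X=F$ if $g>1$. Theorem~\ref{thm:main}
now gives the uniqueness, and it shows that (i) is equivalent to
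\begin{equation}\label{eqn:delta}
\delta(X)>0\quad\text{whenever}\quad\emptyset\neq X\neq F .
\end{equation}

Assume (\ref{eqn:delta}), and let the piece $P$ be a disc. Then $X_P\neq F$
and $E(X_P)\subseteq E_P$, so (\ref{eqn:piece}) gives
\begin{equation*}
\theta(\partial P)-2\pi
=\delta(X_P)+\sum_{e\in E_P\setminus E(X_P)}2\theta^*_e\;\geq\;0 .
\end{equation*}
Equality forces $X_P=\emptyset$, then $E_P=\emptyset$, and so $n_P=1$.
Conversely, $n_P=1$ implies $\theta(\partial P)\leq2\pi$ by (\ref{eqn:count}).
This proves (ii).

Assume (ii), let $\emptyset\neq X\neq F$, and cut along $C=E\setminus E(X)$.
Then $E(X)$ is the disjoint union of the sets $E_P$, and the disjoint union
$Y$ of the sets $X_P$ contains $X$. Summing (\ref{eqn:piece}) over the pieces,
we get
\begin{equation*}
\delta(X)=2\pi|Y\setminus X|+\sum_P\big(\theta(\partial P)-2\pi\chi(P)\big).
\end{equation*}
If $C=\emptyset$, the right side is $2\pi|F\setminus X|+4\pi(g-1)>0$.
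Otherwise every piece has a boundary. A piece other than a disc then has
$\chi(P)\leq0$ and contributes a positive amount. By (ii), a disc contributes
a nonnegative amount, which vanishes only if $n_P=1$ and
$\theta(\partial P)=2\pi$. In that event $E_P=\emptyset$ by (\ref{eqn:count}).
This cannot happen for all pieces, since $E(X)\neq\emptyset$. Hence
(\ref{eqn:delta}) holds, and theorem~\ref{thm:genus} is proved.

%---------------------------------------------------------------------

\section{Other methods of proof}\label{sec:other}

We compare section~\ref{sec:proof} with the two methods closest to it.

\subsection{The continuity method}

Guo \cite{Guo07} considers the map $r\mapsto a(r)$ into the polytope defined
by the conditions of theorem~\ref{thm:main}, with the radii normalized in the
Euclidean case. For each geometry in turn, he shows that the map is injective
and that its image is open and closed. Openness requires Brouwer's theorem on
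invariance of domain, or else a computation of the Jacobian and the inverse
function theorem. Closedness requires proposition~\ref{prop:defect}(c) and, in
the hyperbolic case, a study of triangles in which one or both radii tend to
infinity.

In proposition~\ref{prop:exist}, the place of openness is taken by the
observation that a single radius can be lowered. The radii are bounded by $R$,
so they can degenerate only to $0$. The existence proof does not use
uniqueness.

\subsection{Perron's method}

In its classical form, as in \cite{LHQS26}, Perron's method would use the
class of radii with $a_f(r)\leq\Phi_f$ for all $f$. One shows that the class
is nonempty and closed under pointwise minima, and that its pointwise infimum
is positive and is a solution. In the hyperbolic case, the admissible radii
are the members of this class bounded by $R$, and minimizing the sum merely
saves the step about pointwise minima.

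In the Euclidean case the difference is essential. By (\ref{eqn:total}), the
classical class contains nothing but solutions, so to show that it is nonempty
is the whole problem. The alternative $r_f=R$ in the definition of admissible
radii removes this difficulty. It makes the class nonempty for a trivial
reason, and it does not affect the faces whose radii tend to $0$, which are
the only ones to which (\ref{eqn:ineq}) is applied.

%---------------------------------------------------------------------

\end{document}
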